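\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A short proof of the surface tension formula\\
for the genus-zero five-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
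We give a short, self-contained proof of the theorem of Kenyon and Prause
on the surface tension of the genus-zero five-vertex model. The leading
eigenvector of the transfer matrix is a determinant, and the logarithm of
its eigenvalue is a Riemann sum along a level line of an explicit conformal
map. We do not use the solution of the simply periodic model, and one
calculation covers both the small $r$ and the large $r$ case.
\end{abstract}

\section{Introduction}

A configuration of the \emph{five-vertex model} is a family of paths in
$\Z^2$ which step north or west and have no vertex in common. Given positive
numbers $r_v$ and a \emph{field} $(X,Y)\in\R^2$, its weight has a factor
$r_v$ for each corner $v$, a factor $|1-r_v^2|$ for each unvisited vertex
$v$, a factor $e^X$ for each vertical edge and a factor $e^Y$ for each
horizontal edge. The densities $s$ and $t$ of vertical and horizontal edges
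form the \emph{slope} $(s,t)$, which lies in the triangle
$\N=\{s,t\ge0,\ s+t\le1\}$.

For constant $r_v$ the model was analyzed by Bethe Ansatz in \cite{NK,HWKK}.
De Gier, Kenyon and Watson \cite{dGKW} gave a rigorous treatment and found
the surface tension. Kenyon and Prause \cite{KP} extended their result to
the following weights.

\paragraph{Genus-zero weights.}
Take $r_{(i,j)}=\alpha_i\beta_j$, where $\alpha$ and $\beta$ are positive
sequences with periods $m_1$ and $m_2$. Assume that all these products are
less than $1$ (the \emph{small $r$ case}) or that all are greater than $1$
(the \emph{large $r$ case}). Throughout we write
\[
a_i=\alpha_i^2,\qquad b_j=\beta_j^2,\qquad
(\eps,\delta)=\begin{cases}(1,0)&\text{small $r$,}\\(-1,1)&\text{large $r$,}\end{cases}
\]
so that $|1-a_ib_j|=\eps(1-a_ib_j)$. Brackets $\av{\cdot}$ denote the average
over $i$ and $j$ in a fundamental domain.

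The main theorem of \cite{KP}, Theorem 3.2 in the arXiv version, expresses
the surface tension $\sigma$ in terms of dilogarithms. It locates the region
where $\sigma$ is strictly convex, describes $\sigma$ elsewhere and on
$\partial\N$, and shows that $\sigma$ has \emph{trivial potential}: the fourth
root of its Hessian determinant is harmonic in a conformal coordinate for the
Hessian. We prove all of this as Theorem~\ref{main} below. In
Section~\ref{shapes} we recover the resulting parameterization of limit
shapes.

The only earlier proof that we know has two layers. The first is
\cite{dGKW}. It starts from the Bethe equations of the six-vertex model,
studies their solutions on Cassini ovals, and computes the asymptotics
separately for $r<1$ and $r>1$. The second is \cite{KP}. It takes those
formulas as input, proves that the transfer matrices commute, introduces the
two periods one at a time through Legendre transforms, and obtains the Hessian
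from a criterion in \cite{KP1}.

We treat the periodic model directly, and there are three simplifications.
First, we follow the holes rather than the paths. The eigenvalue is then a
single product, and the eigenvector equation is a column expansion of a
determinant. Second, the inhomogeneity becomes a help: it provides a limit in
which the transfer matrix is diagonal with a simple top eigenvalue, and this
identifies the leading eigenvector. Third, one conformal map, given by the same
formula in both cases, locates the Bethe roots, and the integrals that arise
have explicit primitives. The outside results needed for Theorem~\ref{main}
are the Perron--Frobenius theorem and two textbook facts about convex
functions.

Several ingredients are not ours. The coordinate $u$ and the formulas being
proved come from \cite{dGKW,KP}. The decoupling of the Bethe equations goes
back to work on the exclusion process \cite{GS,DL}. The determinants below are
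of Grothendieck type, and such eigenvectors appear in \cite{MS,GK}. An
inhomogeneous version on the line is derived from the Yang--Baxter equation in
\cite{dGKWZ}, and related formulas for pushing particles are in \cite{DW,LS}.
Following the leading eigenvalue along a deformation is a classical device
\cite{YY,DKKMT}.

\section{Background}

\subsection{Free energy}

Let $Z_{N,M}$ be the total weight of configurations on the torus with $N$
columns and $M$ rows, where $m_1\mid N$ and $m_2\mid M$. The \emph{free energy}
and the \emph{surface tension} are
\[
F(X,Y)=\lim_{N\to\infty}\frac{\log Z_{N,N}}{N^2},\qquad
\sigma(s,t)=\sup_{X,Y}\,\{sX+tY-F(X,Y)\}.
\]

Call an unoccupied vertical edge a \emph{hole}. In crossing a row upwards, a
hole in column $y$ either \emph{stays}, at an unvisited vertex, or \emph{jumps}
to column $y+1$ along an occupied horizontal edge. The only constraint is that
the holes end in distinct columns. A jump from $y$ is \emph{pushed} if another
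hole lands on $y$, and \emph{free} otherwise. Free jumps correspond to the
corners where a path turns north. Every row and every column of the torus
contains equally many corners of the two kinds, so we may give weight $r_v^2$ to
this kind and weight $1$ to the other. In a row with parameter $b$ the weights
are then
\begin{equation}\label{moves}
\text{stay: }|1-a_yb|,\qquad \text{free jump: }a_yb\,e^Y,\qquad
\text{pushed jump: }e^Y.
\end{equation}
Let $T_b$ be the matrix, indexed by $d$-element subsets of $\Z/N\Z$, whose
entries are the total weights of moves from one set of holes to another. With
$T=T_{b_1}\cdots T_{b_{m_2}}$, the configurations with $d$ holes per row
contribute $e^{X(N-d)M}\operatorname{tr}T^{M/m_2}$ to $Z_{N,M}$. Let
$\Lambda(N,d,Y)$ be the spectral radius of $T$.

Let $\cS$ be the set of rational $s\in(0,1)$ with $m_1s\notin\Z$. For
$s\in\cS$, call $N$ \emph{admissible} if $2m_1\mid N$ and $d=(1-s)N$ is an even
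integer. Put
\[
f(s,Y)=\limsup_{N\text{ admissible}}\frac{\log\Lambda(N,d,Y)}{m_2N},\qquad
f_0(Y)=\frac1{m_2}\sum_j\max\Big\{Y,\frac1{m_1}\sum_i\log|1-a_ib_j|\Big\}.
\]

\begin{lemma}\label{soft}
(a) As functions of $Y$, both $(m_2N)^{-1}\log\Lambda$ and $f$ are convex with
slopes in $[0,1-s]$. Moreover $f(s,Y)\ge(1-s)f_0(Y)$.

(b) The limit $F$ exists, and $F(X,Y)=\sup_{s\in\cS}\{sX+f(s,Y)\}$.
\end{lemma}

\begin{proof}
(a) The entries of $T^n$ are polynomials in $e^Y$ of degree at most $nm_2d$ with
nonnegative coefficients. This gives the first statement. For the second, place
the holes in $d$ consecutive columns. In row $j$ they can all jump, with weight
$\exp(dY+O(1))$, or all stay, with weight
$\exp(\frac d{m_1}\sum_i\log|1-a_ib_j|+O(1))$. Make the better choice in each row.

(b) Cut the $k\times l$ torus open along two seams, and sort its configurations
by the occupation of the $k+l$ cut edges. The heaviest class has total weight
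$W\ge2^{-k-l}Z_{k,l}$. Its members can be placed side by side to tile a larger
torus, and any leftover rows and columns can be filled by continuing the paths
straight across them. Hence
$\liminf_{N,M\to\infty}(NM)^{-1}\log Z_{N,M}\ge(kl)^{-1}\log W$. So the double
limit exists, and it equals both $F$ and $\lim_{k,l}(kl)^{-1}\log W$. Letting
$M\to\infty$ first gives $F\ge sX+f(s,Y)$.

It remains to bound $(kl)^{-1}\log W$ by the supremum. All members of the class
have the same number $n$ of vertical edges per row. If $n>0$, tile with one
extra period of columns after every $p$ blocks. For large $p$ the resulting
density $s=pn/(pk+m_1)$ lies in $\cS$, and
$sX+f(s,Y)\ge(kl)^{-1}\log W-O(1/p)$. If $n=0$, every row is empty or full, so
$(kl)^{-1}\log W\le f_0(Y)$. Now use (a) with $s\to0$.
\end{proof}

\subsection{The dilogarithm}

Logarithms and arguments are principal, $\HH$ is the upper half-plane, and
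$\Li(z)=-\int_0^z\log(1-x)\,dx/x$. For nonreal $z$ let
\[
\B(z)=\tfrac1\pi\big(\arg z\,\log|1-z|+\Im\Li(z)\big),
\]
so that $\B(\bar z)=-\B(z)$. For holomorphic functions $g,h$ define the
$1$-form
\[
\omega(g,h)=\tfrac1\pi\big(\Im g\;d\Re h-\Im h\;d\Re g\big).
\]
It is antisymmetric and $\R$-bilinear in $g,h$, and does not change when real
constants are added to them. Directly from the definitions,
\begin{equation}\label{dilog}
d\B=\omega\big(\log z,\log(1-z)\big),\qquad
\lim_{z\to x,\ z\in\pm\HH}\B(z)=\pm\log\max\{1,|x|,|1-x|\}\quad(x\in\R).
\end{equation}

\section{The conformal coordinate}

In this section we construct a candidate $\hat\sigma$ for the surface tension.
Only calculus is involved.

\subsection{Slopes and fields}\label{fields}

For $\zeta\in\HH$ set
\[
L=\log\zeta+\I\pi\delta,\qquad A_i=\log(\eps+\zeta/a_i),\qquad
B_j=\log(\eps+b_j\zeta),
\]
and $A=\av{A_i}$, $B=\av{B_j}$. Define
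\begin{equation}\label{slopes}
\theta=\Im L,\qquad 1-s=\frac{\Im A}\theta,\qquad t=\frac{\Im B}\theta .
\end{equation}
The coordinate of \cite{KP} is $u=\zeta$ for small $r$ and $u=-\bar\zeta$ for
large $r$. Thus $\theta=\arg u$ and $\theta=2\pi-\arg u$, respectively.

We record two elementary observations.

\emph{Rays.} As $c$ runs from $0$ to $\infty$ along the ray through $\zeta$, the
angle $\psi=\arg(\eps+c)$ increases strictly from $0$ to $\theta$ for small $r$,
and decreases strictly from $\pi$ to $\theta-\pi$ for large $r$. In both cases
$\psi$ and $\theta-\psi$ lie in $(0,\pi)$, and $\Im A_i>\Im B_j$ for all $i,j$.

\emph{The half-line $\theta=\pi$.} This part of $\partial\HH$ contains the
interval $I=(-\min a_i,0)$ for small $r$, and $I=(\max a_i,\infty)$ for large
$r$. On $I$ we have $\Im A=\Im B=0$. Moving away from $I$ along the half-line,
we first pass the points $-\eps a_i$, in order of decreasing $|1-a_ib_j|$, and
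$\Im A$ rises by $\pi/m_1$ for each index $i$. Only afterwards do we reach the
points $-\eps/b_j$.

Next put
\[
w_i=\frac\zeta{\zeta+\eps a_i},\qquad z_j=\frac\eps{\eps+b_j\zeta},
\]
\[
\xi_{ij}=\frac{1-w_i}{z_j}=\frac{\eps+b_j\zeta}{\eps+\zeta/a_i},\qquad
\eta_{ij}=\frac{z_j+w_i-1}{w_i}=\frac{|1-a_ib_j|}{\eps+b_j\zeta},
\]
and define the following functions of $\zeta$:
\begin{align*}
X&=\av{\B(z_j)-\delta\log|z_j(1-z_j)|},&\hat F&=X-\av{\B(\eta_{ij})},\\
Y&=-\av{\B(w_i)+\delta\log|w_i(1-w_i)|},&\hat\sigma&=sX+tY-\hat F.
\end{align*}

\begin{lemma}\label{forms}
We have
\[
dX=\omega(L,B),\qquad dY=\omega(L,A),\qquad d(X-\hat F)=\omega(A,B),
\]
and $Y-\hat F=\av{\B(\xi_{ij})}$. On $I$ the boundary values are
$X=\hat F=\Re B$ and $Y=\Re A$. For small $r$, the functions $X,Y,\hat F$ have
boundary value $0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Up to real constants, the logarithms are as follows.
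\[
\begin{array}{c|c|c|c|c|c}
p&\log p&\log(1-p)&\text{half-plane}&\text{on $I$, small $r$}&\text{on $I$, large $r$}\\\hline
w_i&L-A_i-\I\pi\delta&-A_i+\I\pi\delta&\eps\HH&p<0&p>1\\
z_j&-B_j+\I\pi\delta&L-B_j-\I\pi\delta&-\eps\HH&p>1&p<0\\
\xi_{ij}&B_j-A_i&L-A_i&-\HH&p>1&p>1\\
\eta_{ij}&-B_j&A_i-B_j&-\HH&0<p<1&0<p<1
\end{array}
\]
For real $c$ we have
$\omega(g+\I c,h-\I c)=\omega(g,h)+\frac c\pi\,d\Re(g+h)$. So \eqref{dilog} gives
the three differentials, and also
\[
d\av{\B(\xi_{ij})}=\omega(B-A,L-A)=d(Y-\hat F).
\]
The last three columns and \eqref{dilog} give the values on $I$. They also give
$\av{\B(\xi_{ij})}=\Re A-\Re B=Y-\hat F$ on $I$, so the two sides agree
everywhere. Finally, for small $r$ and $\zeta>0$, all of $w_i,z_j,\eta_{ij}$ lie
in $(0,1)$.
\end{proof}

\subsection{Hessian determinant}

\begin{lemma}\label{hess}
The map $\zeta\mapsto(s,t)$ is a local diffeomorphism. As a function of $(s,t)$,
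$\hat\sigma$ has gradient $(X,Y)$. Its Hessian is a positive multiple of
$|d\zeta|^2$ and has determinant $\theta^4/\pi^2$.
\end{lemma}

\begin{proof}
Fix a point of $\HH$, freeze $s$ and $t$ at their values there, and put
\[
P=A-(1-s)L,\qquad Q=B-tL.
\]
Both are real at that point. There \eqref{slopes} and Lemma~\ref{forms} give
\begin{equation}\label{key}
dP=\frac\pi\theta\,dY-\I\theta\,ds,\qquad dQ=\frac\pi\theta\,dX+\I\theta\,dt,
\end{equation}
and $\omega(A,B)=(1-s)\,dX-t\,dY$. Hence $d\hat F=s\,dX+t\,dY$, that is,
$d\hat\sigma=X\,ds+Y\,dt$. From \eqref{key} and $dP\wedge dQ=0$ we get
\[
ds\,dX+dt\,dY=\frac1\pi\Im(\overline{P'}Q')\,|d\zeta|^2,\qquad
dX\wedge dY=\frac{\theta^4}{\pi^2}\,ds\wedge dt.
\]
All the claims follow once we show that $\Im(\overline{P'}Q')>0$.

For $c$ on the ray through $\zeta$ let $w=c/(\eps+c)$, $\psi=\arg(\eps+c)$ and
$k(c)=w-\psi/\theta$. Then $\zeta P'=\av{k(\zeta/a_i)}$ and
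$\zeta Q'=\av{k(b_j\zeta)}$, and $\Im k=\Im w$ has the sign of $\eps$. Modulo
$\pi$ we have $\arg w\equiv\theta-\psi$ and $\arg(1-w)\equiv-\psi$. Since
$\theta k=(\theta-\psi)w-\psi(1-w)$,
\[
\theta\,\frac{\Re k}{\Im k}=(\theta-\psi)\cot(\theta-\psi)-\psi\cot\psi .
\]
This is strictly increasing in $\psi$, because $x\cot x$ is strictly decreasing
on $(0,\pi)$. As $\Im A_i>\Im B_j$, it follows that
$\Im\big(\overline{k(\zeta/a_i)}\,k(b_j\zeta)\big)>0$ for all $i,j$. Now average.
\end{proof}

\subsection{Coexistence phase boundary}

For large $r$ let $\tau(s)=1-s$. For small $r$ define $\tau$ by
\[
s=\Big\langle\frac{a_i}{R+a_i}\Big\rangle,\qquad
\tau(s)=\Big\langle\frac{b_jR}{1+b_jR}\Big\rangle,\qquad 0<R<\infty,
\]
so that $\tau(s)<1-s$. Let $\N'$ be the closure of
$\mathring\N'=\{0<s<1,\ 0<t<\tau(s)\}$.

\begin{lemma}\label{range}
The map $\zeta\mapsto(s,t)$ is a diffeomorphism from $\HH$ onto $\mathring\N'$.
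Moreover:
\begin{enumerate}
\item[(i)] If $m_1s\notin\Z$ and $t\to0$, then $\zeta$ tends to a point
$-\eps a_i$ which depends only on $\lfloor m_1s\rfloor$.
\item[(ii)] For large $r$, if $t\to1-s$, then $\zeta\to0$ when $s<\frac12$ and
$\zeta\to\infty$ when $s>\frac12$.
\item[(iii)] For small $r$, if $(s,t)$ tends to the point of the graph of $\tau$
with parameter $R$, then $\zeta\to R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$ and consider the level set $\Im A=(1-s)\theta$. By monotonicity
along rays, it meets a ray exactly once if $0<\theta<\pi$ (small $r$) or
$\pi<\theta<\pi/\max\{s,1-s\}$ (large $r$), and it misses the other rays. So it
is an arc parameterized by $\theta$. By Lemma~\ref{hess}, $t$ is strictly
monotone on it. It remains to examine the two ends.

As $\theta\to\pi$ we have $\Im A\to(1-s)\pi$. So $\zeta$ accumulates only on the
segment spanned by the points $-\eps a_i$, where $\Im B=0$. Thus $t\to0$. If
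$m_1s\notin\Z$, then $\zeta$ tends to the point where the boundary value of
$\Im A$ jumps over $(1-s)\pi$.

At the other end, suppose first that $r$ is large. If $s<\frac12$, then
$\Im A\to\pi$, which forces $\zeta\to0$. If $s>\frac12$, then
$\Im A-\arg\zeta\to0$, which forces $\zeta\to\infty$. If $s=\frac12$, then
$\theta\to2\pi$. In each case $\theta(1-s-t)=\Im(A-B)\to0$.

For small $r$ the other end is $\theta\to0$, and
$\theta^{-1}\arg(1+Re^{\I\theta})\to R/(1+R)$ uniformly in $R>0$. So $\zeta$ and
$t$, as functions of $(s,\theta)$, extend continuously to $\theta=0$ with values
$R$ and $\tau(s)$. Since $t$ is strictly decreasing in $\theta$, convergence to
the graph of $\tau$ forces $\theta\to0$. This gives (iii).
\end{proof}

We now regard $\hat\sigma$ as a function on $\mathring\N'$, and for small $r$ we
extend it by zero to $\mathring\N$. By (iii) and Lemma~\ref{forms}, $\hat\sigma$
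and its gradient tend to zero at the graph of $\tau$, so the extension is $C^1$.
Along any line its derivative is continuous, increasing on the intervals inside
$\mathring\N'$, and zero elsewhere. Therefore, in both cases,
\emph{$\hat\sigma$ is convex on $\mathring\N$}.

\section{Transfer matrices}

Until Section~\ref{energy}, fix $N$ divisible by $2m_1$ and an even $d$ with
$0<d<N$, and put $s=1-d/N$. The parameter $b>0$ is any number with
$\eps(1-a_yb)>0$ for all $y$.

\subsection{Eigenvectors}

\begin{lemma}\label{eigen}
Let $\ell,Y\in\R$, and let $\zeta_1,\dots,\zeta_d$ be distinct complex numbers
with
\begin{equation}\label{bethe}
\prod_{y=1}^N(\eps+\zeta_k/a_y)=-e^{N\ell}\zeta_k^d\quad(1\le k\le d),\qquad
e^{NY}=e^{N\ell}\prod_k\zeta_k .
\end{equation}
Then there is a vector $\Psi\ne0$, independent of $b$, with
$T_b\Psi=\prod_k(\eps+b\zeta_k)\,\Psi$.
\end{lemma}

\begin{proof}
Let $D=\operatorname{diag}(\zeta_1,\dots,\zeta_d)$. Define $\phi(y)\in\C^d$ for
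$y\in\Z$ by $\phi(1)=(1,\dots,1)$ and $\phi(y+1)=(\eps+D/a_y)\phi(y)$. For
$y_1<\dots<y_d<y_1+N$ put
\[
\Psi(y_1,\dots,y_d)=e^{-Y\sum y_k}\,
\det\big[D^{-1}\phi(y_1),\dots,D^{-d}\phi(y_d)\big].
\]
By \eqref{bethe}, $\phi(y+N)=-e^{N\ell}D^d\phi(y)$. So passing to
$(y_2,\dots,y_d,y_1+N)$ multiplies $\Psi$ by $(-1)^de^{N\ell-NY}\det D=1$, and
$\Psi$ is a function on subsets of $\Z/N\Z$. When $y_k=k$ for all $k$, column
operations reduce the determinant to $\pm\det[\zeta_j^{-k}]\ne0$.

Since $d<N$, we may label any set of holes so that $y_d+1<y_1+N$. Then the first
hole cannot be pushed. Multiply the matrix by $\eps+bD$, which multiplies its
determinant by $\prod_k(\eps+b\zeta_k)$. Now expand the columns from left to
right, using
\[
(\eps+bD)\phi(y)=|1-a_yb|\,\phi(y)+a_yb\,\phi(y+1),
\]
with one exception. If column $k-1$ has become $D^{-(k-1)}\phi(y_k)$, use instead
\[
D^{-k}(\eps+bD)\phi(y_k)=D^{-k}\phi(y_k+1)+(b-1/a_{y_k})\,D^{-(k-1)}\phi(y_k),
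\]
and discard the last term, which is a multiple of column $k-1$. The three
outcomes are exactly the three moves \eqref{moves}, with the factor $e^Y$ per
jump supplied by the prefactor in $\Psi$. So the expansion equals
$(T_b\Psi)(y_1,\dots,y_d)$.
\end{proof}

\subsection{Bethe roots}

Consider again $P=A-(1-s)L$. Its real part tends to $+\infty$ at $0$ and
$\infty$, and to $-\infty$ at the points $-\eps a_i$. On each real interval
between these points $\Im P$ is constant; call these constants
\emph{exceptional}. Along the half-line $\theta=\pi$ they rise from
$-(1-s)\pi$, on $I$, to $s\pi$, in steps that are multiples of $\pi/m_1$. On the
opposite half-line the value is $\delta(2s-1)\pi$. In particular, all exceptional
values are even multiples of $\pi/N$.

\begin{lemma}\label{conf}
The map $P$ is injective on $\HH$. Its image lies in the strip
$-(1-s)\pi<\Im P<s\pi$ and contains every horizontal line of this strip whose
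height is not exceptional.
\end{lemma}

\begin{proof}
The variable $L$ ranges over a strip, which is convex, and the imaginary part of
$dP/dL=\av{w_i}-(1-s)$ has constant sign. Integrating along segments shows that
$P$ is injective (the Noshiro--Warschawski argument). The bounds on $\Im P$
follow from the maximum principle, and by connectedness $\Im P$ takes every value
between them. Suppose that $P(\zeta_n)$ converges to a point whose height is not
exceptional. Then $\zeta_n$ cannot accumulate on $\R\cup\{\infty\}$, so the limit
lies in $P(\HH)$. Thus $P(\HH)$ meets each such line in a nonempty set that is
both open and closed.
\end{proof}

For any $\ell\in\R$ we can therefore define
\begin{equation}\label{roots}
\zeta_k=P^{-1}\Big(\ell-\frac{\I\pi(2k-1)}N\Big),\qquad
\zeta_{k+d/2}=\bar\zeta_k\qquad(1\le k\le d/2).
\end{equation}
These numbers are distinct. They satisfy \eqref{bethe} with $Y$ equal to
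$Y_N=\ell+\frac1N\sum_{k=1}^d\log|\zeta_k|$.

\begin{proposition}\label{perron}
We have $\Lambda(N,d,Y_N)=\prod_{j=1}^{m_2}\prod_{k=1}^d|\eps+b_j\zeta_k|$.
\end{proposition}

\begin{proof}
Fix $b$. The nonnegative matrix $T_b$ is irreducible, since a hole with a vacant
site on its right can jump alone. By the Perron--Frobenius theorem, its spectral
radius is an algebraically simple eigenvalue with a positive eigenvector. We
claim that this eigenvalue is $\lambda=\prod_k(\eps+b\zeta_k)$.

Let $\ell$ vary in $\R$, and let $a$ vary over all positive sequences of period
$N/2$ with $\eps(1-a_yb)>0$. This parameter set is connected, and the
construction \eqref{roots} applies throughout, with $N/2$ in place of $m_1$. By
the implicit function theorem the roots vary continuously, and hence so do $T_b$
and its eigenvalue $\lambda$. The set where $\lambda$ is the spectral radius is
closed. It is also open, because the spectral radius is a simple eigenvalue. So
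it suffices to find one point of this set.

Take $a_1,\dots,a_{N/2}$ distinct and let $\ell\to-\infty$. Each $\zeta_k$ with
$k\le d/2$ tends to the point $-\eps a_y$ where the boundary value of $\Im P$
jumps over $-\pi(2k-1)/N$. The jumps have size $2\pi/N$ and start from
$-\pi d/N$, so the limits are the $d/2$ such points nearest to $I$. Thus
$\lambda$ tends to the product of the $d$ largest of the $N$ numbers $|1-a_yb|$.
Meanwhile $e^{Y_N}\to0$, so $T_b$ tends to a diagonal matrix, and this product is
its unique largest entry. For very negative $\ell$ the only eigenvalue near that
entry is the spectral radius. This proves the claim.

It follows that $\Psi$ is a multiple of a positive vector. Since $\Psi$ does not
depend on $b$, it is an eigenvector of $T$. A positive eigenvector of a
nonnegative matrix belongs to the spectral radius, which gives the result.
\end{proof}

\subsection{Free energy}\label{energy}

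\begin{proposition}\label{micro}
If $\zeta_0\in\HH$ has slope $(s,t)$ with $s\in\cS$, then
\[
f(s,Y(\zeta_0))=t\,Y(\zeta_0)-\hat\sigma(s,t).
\]
\end{proposition}

\begin{proof}
Keep $s$ fixed, so that $P$ is the same for all admissible $N$. Take
$\ell=P(\zeta_0)$, which is real. For $-(1-s)\pi<v\le0$ let
$\zeta(v)=P^{-1}(\ell+\I v)$. Apart from finitely many $v$, this is defined and
continuous. It stays away from $0$, $\infty$ and $-\eps a_i$, where $\Re P$ is
infinite, and from $-\eps/b_j$, where $\Im P=s\pi>0$. So $L$ and $B$ are bounded
along it. By \eqref{roots} and Proposition~\ref{perron}, the quantities
$Y_N-\ell$ and $(m_2N)^{-1}\log\Lambda(N,d,Y_N)$ are Riemann sums, with mesh
$2\pi/N$, for the integrals
\[
J_g=\frac1\pi\int_{-(1-s)\pi}^0\Re g(\zeta(v))\,dv,
\]
with $g=L$ and $g=B$ respectively. The slope bound in Lemma~\ref{soft}(a) now
gives $f(s,\ell+J_L)=J_B$.

To evaluate the integrals, put
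\[
G_L=Y+\tfrac1\pi\Re L\,\Im P,\qquad G_B=\hat F-sX+\tfrac1\pi\Re B\,\Im P .
\]
By Lemma~\ref{forms} we have $dY=\omega(L,P)$ and $d(\hat F-sX)=\omega(B,P)$,
with $s$ constant. Hence $\pi\,dG_g=\Im(g\,dP)$, which equals $\Re g\,dv$ along
the curve.

The function $G_g(\zeta(v))$ has no jumps. Indeed, suppose that
$\ell+\I v_0\notin P(\HH)$. Then the limit points of $\zeta(v)$ as $v\to v_0$ are
real and satisfy $P=\ell+\I v_0$. Since $m_1s\notin\Z$, different intervals have
different exceptional values, so these points lie in a single interval. On that
interval $\Im g$ is constant and $\pi\,dG_g=\Im g\,dP$. So $G_g$ has the same
value at all of them.

As $v\to-(1-s)\pi$ the curve tends to $I$, where $G_L=\Re P$ and $G_B=0$ by
Lemma~\ref{forms}. At $v=0$ it reaches $\zeta_0$, where $\Im P=0$. Therefore
$J_L=Y(\zeta_0)-\ell$ and
$J_B=\hat F(\zeta_0)-sX(\zeta_0)=tY(\zeta_0)-\hat\sigma(s,t)$.
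\end{proof}

\subsection{Surface tension}

We can now state and prove the theorem.

\begin{theorem}[Kenyon--Prause]\label{main}
Let $\sigma$ be the surface tension for genus-zero weights with periods
$m_1,m_2$, in either the small $r$ or the large $r$ case.

a) The function $\sigma$ is convex and continuous on $\N$, and piecewise linear
on $\partial\N$. Along the sides of $\N$ its slope can change only at the points
$(i/m_1,0)$ and $(0,j/m_2)$ and, for large $r$, at $(\frac12,\frac12)$, where it
does change.

b) The formulas \eqref{slopes} identify $u\in\HH$ with $(s,t)\in\mathring\N'$.
There $\sigma$ is strictly convex, $u$ is a conformal coordinate for the Hessian
$H_\sigma$, and
\[
\sqrt{\det H_\sigma}=\frac{\theta^2}\pi=
\begin{cases}\frac1\pi(\arg u)^2&\text{small $r$,}\\[2pt]
\frac1\pi(2\pi-\arg u)^2&\text{large $r$.}\end{cases}
\]
In particular $\sigma$ has trivial potential. For large $r$ we have $\N'=\N$. For
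small $r$ we have $\sigma=0$ on $\N\setminus\N'$.

c) On $\mathring\N'$,
\begin{multline*}
\sigma(s,t)=\frac1{m_1m_2}\sum_{i=1}^{m_1}\sum_{j=1}^{m_2}
\Big[(1-s-t)\big(\B(w_i)+\delta\log|w_i(1-w_i)|\big)\\
+(1-s)\,\B\Big(\frac{1-w_i}{z_j}\Big)+s\,\B\Big(\frac{z_j+w_i-1}{w_i}\Big)\Big].
\end{multline*}
\end{theorem}

For large $r$ our $w_i,z_j$ are the complex conjugates of those in \cite{KP}.
This changes the sign of each $\B$, so c) is the formula given there in both
cases.

\begin{proof}
Fix $s\in\cS$ and let $\hat f(Y)=\sup_{0<t<1-s}\{tY-\hat\sigma(s,t)\}$. Both
$\hat f$ and $f(s,\cdot)$ are convex with slopes in $[0,1-s]$. By
Proposition~\ref{micro} and Lemmas \ref{hess} and \ref{range}, they agree on an
interval over which their derivative increases from $0$ to $\tau(s)$. To the left
of this interval both must be constant. For large $r$, both must have slope $1-s$
to its right. For small $r$ the interval ends at $Y=0$, where both vanish. For
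$Y\ge0$ both then equal $(1-s)Y$: the slope bound gives the upper estimate, and
the lower one follows from Lemma~\ref{soft}(a) for $f$ and from letting $t\to1-s$
for $\hat f$. So $f(s,\cdot)=\hat f$ on $\R$, and Lemma~\ref{soft}(b) gives
\[
F(X,Y)=\sup_{(s,t)\in\mathring\N}\{sX+tY-\hat\sigma(s,t)\}.
\]

The double Legendre transform of a finite convex function on an open convex set
is convex and lower semicontinuous, and agrees with the function on that set
\cite[Theorems 7.4 and 12.2]{R}. Hence $\sigma=\hat\sigma$ on $\mathring\N$.
Lemma~\ref{soft} gives $F\ge\max\{X,Y,-C\}$ for a constant $C$, so $\sigma$ is
finite on $\N$. A lower semicontinuous convex function which is finite on a
polygon is continuous on it \cite[Theorem 10.2]{R}. Part b) now follows from
Lemmas \ref{hess} and \ref{range}. Part c) follows from Lemma~\ref{forms} and the
identity
\[
\hat\sigma=(s+t-1)Y+(1-s)(Y-\hat F)+s(X-\hat F).
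\]

It remains to examine $\partial\N$. By continuity, the slope of $\sigma$ along a
side is the limit of its slopes along parallel segments, on any interval where
that limit exists and is constant. Let $m_1s\notin\Z$ and $t\to0$. By
Lemma~\ref{range}(i) and \eqref{dilog}, $\sigma_s=X$ tends to
$\frac1{m_2}\sum_j\log|1-a_ib_j|$, with $i$ depending only on
$\lfloor m_1s\rfloor$. This settles the side $t=0$. The side $s=0$ follows by
reflecting the model in the diagonal.

On the side $s+t=1$ we have $\sigma=0$ for small $r$. For large $r$,
\[
\sigma_s-\sigma_t=X-Y=\av{\B(\eta_{ij})-\B(\xi_{ij})}.
\]
The pair $(\xi_{ij},\eta_{ij})$ tends to $(1,1-a_ib_j)$ as $\zeta\to0$, and to
$(a_ib_j,0)$ as $\zeta\to\infty$. By Lemma~\ref{range}(ii) and \eqref{dilog}, the
slope along this side is $-\av{\log a_ib_j}<0$ for $s<\frac12$ and
$\av{\log a_ib_j}>0$ for $s>\frac12$.
\end{proof}

\section{Limit shapes}\label{shapes}

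In \cite{KP} the parameterization of limit shapes by their tangent planes is
deduced from Theorem~\ref{main} and the general theory of \cite{KP1}. It can also
be read off from \eqref{key}.

\begin{corollary}[\cite{KP1,KP}]
Let $h(x,y)$ be a smooth solution of $\operatorname{div}\nabla\sigma(\nabla h)=0$
on a planar domain, with $\nabla h=(s,t)\in\mathring\N'$. Then the domain has a
complex structure in which $u$ is holomorphic and $G=\theta\,(h-sx-ty)$ is
harmonic.
\end{corollary}

\begin{proof}
Let $\nu=P'dx-Q'dy$, with $P'$ and $Q'$ evaluated at $\zeta=\zeta(x,y)$ as in the
proof of Lemma~\ref{hess}. Since $P'/Q'$ is never real, the existence of
isothermal coordinates gives a complex structure in which $\nu$ has type $(1,0)$.
By \eqref{key},
\[
\nu\wedge d\zeta=\Big(\frac\pi\theta(X_x+Y_y)+\I\theta(t_x-s_y)\Big)dx\wedge dy=0,
\]
so $\zeta$ is holomorphic. By \eqref{slopes}, $dG$ is the imaginary part of the
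$(1,0)$-form
\[
\Omega=h\,dL-x\,d(L-A)-y\,dB .
\]
Since $d\Omega=\nu\wedge d\zeta=0$, the form $\Omega$ is holomorphic and $G$ is
harmonic. For large $r$, pass to the conjugate complex structure to make
$u=-\bar\zeta$ holomorphic.
\end{proof}

\section{Open questions}

\begin{question}
Proposition~\ref{perron} shows that, at the roots \eqref{roots}, all the
determinants $\Psi(y_1,\dots,y_d)$ have the same argument. Is there a direct
reason for this, such as a total positivity property?
\end{question}

\begin{question}
Kenyon and Prause ask for five-vertex weights of higher genus with trivial
potential. The identity \eqref{key} is formal: it holds for any three holomorphic
functions $L,A,B$ on a Riemann surface, wherever $\Im L\ne0$. Which such triples
come from a lattice model?
\end{question}

\end{document}
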